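# A Short Proof of the Inner Bound for Multiple-Access-Z-Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-user multiple access channel that interferes with a single-user link is considered. A short, self-contained proof is given of the eleven-inequality achievable region of Zhu, Shang, Chen and Poor, including its cardinality bounds. The number of cloud centers in the superposition code is allowed to exceed the number of messages. The cloud rates can then always be chosen to meet the sum constraint of the interfered receiver with equality, and an explicit choice, checked by a $3\times3$ table, replaces the Fourier–Motzkin elimination. For strong interference, an example shows that the capacity formula stated by the same authors needs a stronger hypothesis, and the formula is proved under one.

## I. Introduction

When neighboring cells share a frequency band, the uplink of one cell can no longer be treated as an isolated multiple access channel (MAC). A basic model of this situation has three transmitters and two receivers. Transmitters 1 and 2 send to receiver 1, and transmitter 3 sends to receiver 2, which also hears the first two. Zhu, Shang, Chen and Poor [1] called this the multiple-access-Z-interference channel (MAZIC). Versions with interference in both directions were studied in [2] for Gaussian channels and in [3] for linear deterministic channels.

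The main general result of [1] is an achievable region for every discrete memoryless MAZIC [1, Theorem 1]. Its proof follows Han and Kobayashi [4]. Each interfering message is split into a common and a private part, and nineteen error events are bounded. The split rates are then removed by a Fourier–Motzkin elimination that is not displayed. The now standard analysis of superposition codes [5], [6] reduces the error events to twelve, but the elimination remains. Carried out directly, it gives thirty-six inequalities, of which twenty-five must be shown redundant.

Several works address this step for related channels. Pang and Varanasi [7] use a structured elimination for two MACs with one interfering user each. For the two-user interference channel, Zheng, Ling, Chen and Tao [8] determine the admissible common rates face by face. Muramatsu [9] shows that the Han–Kobayashi region can be reached without splitting messages, using constrained-random-number generators and a different set of auxiliary rates.

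In this paper we keep the ordinary superposition code but do not require the cloud index to be a part of the message. The two cloud rates may then be arbitrary, and we give their sum the largest value that receiver 2 tolerates. All that remains is to check that three lower bounds on one cloud rate are compatible with three on the other. Six of these nine checks are inequalities of the theorem, and the other three take one line each. To our knowledge this argument is new. The random coding and cardinality arguments use standard methods and are included in full.

Section II fixes the model. Section III proves the achievable region, with the two standard steps placed in the Appendix. Section IV, on which that proof does not depend, discusses strong interference. Section V concludes.

## II. Preliminaries

A discrete memoryless MAZIC has finite alphabets and marginal transition laws $p(y_1|x_1x_2)$ and $p(y_2|x_1x_2x_3)$. Transmitter $i$ encodes one of $M_i$ equally likely messages into $n$ symbols, and the three messages are independent. Receiver 1 must recover the first two messages and receiver 2 the third. A nonnegative triple $(R_1,R_2,R_3)$ is *achievable* if, for every $\delta>0$ and all large $n$, some code with $M_i\ge 2^{n(R_i-\delta)}$ has average error probability at most $\delta$. Logarithms are to base 2.

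The auxiliary variables $Q,U_1,U_2$ have finite alphabets, and the input distribution factors as

$$p(q)\,p(u_1|q)\,p(x_1|u_1q)\,p(u_2|q)\,p(x_2|u_2q)\,p(x_3|q). \tag{1}$$

Throughout, $(j,k)$ stands for either $(1,2)$ or $(2,1)$. Given $(X_j,Q)$, the variable $U_j$ is independent of all the others, so it may be added to or removed from any conditioning that contains $(X_j,Q)$. We also use the following fact: if $V$ and $V'$ are independent given $G$, then

$$I(V;Y|G)\le I(V;YV'|G)=I(V;Y|V'G). \tag{2}$$

## III. An Achievable Region for the General MAZIC

**Theorem 1** ([1, Theorem 1]). *For any distribution of the form (1), every nonnegative triple satisfying the following inequalities is achievable:*

$$\begin{align}
R_1&\le I(X_1;Y_1|X_2Q), \tag{3}\\
R_2&\le I(X_2;Y_1|X_1Q), \tag{4}\\
R_3&\le I(X_3;Y_2|U_1U_2Q), \tag{5}\\
R_1+R_2&\le I(X_1X_2;Y_1|Q), \tag{6}\\
R_1+R_3&\le I(X_1;Y_1|U_1X_2Q)+I(U_1X_3;Y_2|U_2Q), \tag{7}\\
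R_2+R_3&\le I(X_2;Y_1|U_2X_1Q)+I(U_2X_3;Y_2|U_1Q), \tag{8}\\
R_1+R_2+R_3&\le I(X_1X_2;Y_1|U_1U_2Q)+I(U_1U_2X_3;Y_2|Q), \tag{9}\\
R_1+R_2+R_3&\le I(X_1X_2;Y_1|U_1Q)+I(U_1X_3;Y_2|U_2Q), \tag{10}\\
R_1+R_2+R_3&\le I(X_1X_2;Y_1|U_2Q)+I(U_2X_3;Y_2|U_1Q), \tag{11}\\
R_1+2R_2+R_3&\le I(X_2;Y_1|U_2X_1Q)+I(X_1X_2;Y_1|U_1Q)+I(U_1U_2X_3;Y_2|Q), \tag{12}\\
2R_1+R_2+R_3&\le I(X_1;Y_1|U_1X_2Q)+I(X_1X_2;Y_1|U_2Q)+I(U_1U_2X_3;Y_2|Q). \tag{13}
\end{align}$$

*The union of these regions is unchanged by the restrictions $|\mathcal Q|\le12$ and $|\mathcal U_j|\le|\mathcal X_j|+5$, $j=1,2$.*

Transmitter $j$ will use about $2^{nT_j}$ cloud centers and deal its messages among them in turn. If $T_j>R_j$, some centers are simply never used. Appendix A shows that this code works under the usual conditions, with no requirement that $0\le T_j\le R_j$.

**Lemma 1.** *A nonnegative triple satisfying (3)–(6) is achievable if there are real numbers $T_1,T_2$ such that, for both choices of $(j,k)$,*

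$$\begin{align}
R_j-T_j&\le I(X_j;Y_1|U_jX_kQ), \tag{14}\\
R_1+R_2-T_j&\le I(X_1X_2;Y_1|U_jQ), \tag{15}\\
R_1+R_2-T_1-T_2&\le I(X_1X_2;Y_1|U_1U_2Q), \tag{16}\\
T_k+R_3&\le I(U_kX_3;Y_2|U_jQ), \tag{17}\\
T_1+T_2+R_3&\le I(U_1U_2X_3;Y_2|Q). \tag{18}
\end{align}$$

*Proof of Theorem 1.* We look for cloud rates with

$$T_1+T_2=D:=I(U_1U_2X_3;Y_2|Q)-R_3 .$$

Then (18) holds with equality, and (16) is (9). Conditions (14), (15) and (17) say, respectively, that $T_j$ is at least

$$A_j:=R_j-I(X_j;Y_1|U_jX_kQ),\qquad B_j:=R_1+R_2-I(X_1X_2;Y_1|U_jQ),\qquad C_j:=I(U_j;Y_2|Q).$$

For (17), this follows from $T_k=D-T_j$ and the chain rule. Hence

$$T_1=\max\{A_1,B_1,C_1\},\qquad T_2=D-T_1$$

satisfy Lemma 1, provided that each of $A_1,B_1,C_1$ plus each of $A_2,B_2,C_2$ is at most $D$. Since $D-C_j=I(U_kX_3;Y_2|U_jQ)-R_3$, six of these nine conditions are hypotheses of the theorem, rearranged:

| sum $\le D$ | $A_2$ | $B_2$ | $C_2$ |
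|:-:|:-:|:-:|:-:|
| $A_1$ | $*$ | (13) | (7) |
| $B_1$ | (12) | $*$ | (10) |
| $C_1$ | (8) | (11) | $*$ |

For the diagonal, put $E=R_1+R_2-I(X_1X_2;Y_1|U_1U_2Q)$, so that (9) reads $E\le D$. Note also that (6) gives $B_1\le I(U_1;Y_1|Q)$. Applying (2) once in each line, and then the chain rule, we obtain

$$\begin{aligned}
A_1+A_2&\le R_1-I(X_1;Y_1|U_1U_2Q)+A_2=E\le D,\\
B_1+B_2&\le I(U_1;Y_1|U_2Q)+B_2=E\le D,\\
C_1+C_2&\le I(U_1;Y_2|U_2Q)+C_2=I(U_1U_2;Y_2|Q)\le D,
\end{aligned}$$

where the last inequality is (5). This proves achievability. The cardinality bounds are proved in Appendix B. ∎

*Remark.* If $T_j$ is the rate of a common sub-message, then $0\le T_j\le R_j$, and $T_1+T_2=D$ is impossible whenever $R_1+R_2<D$. One must then project a two-dimensional system that includes these four extra constraints. Eliminating $T_1$ and then $T_2$ from it produces $7+25$ inequalities besides (3)–(6), which is the count given in the Introduction.

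## IV. MAZICs with Strong Interference

For $S\subseteq\{1,2\}$, let $X_S=(X_j)_{j\in S}$ and $\bar S=\{1,2\}\setminus S$. Let $\mathcal R$ be the set of nonnegative triples that satisfy (3), (4), (6) and

$$R_3+\sum_{j\in S}R_j\le I(X_SX_3;Y_2|X_{\bar S}Q)\qquad\text{for all }S\subseteq\{1,2\} \tag{19}$$

for some $p(q)p(x_1|q)p(x_2|q)p(x_3|q)$. Theorem 2 of [1], in the arXiv version cited here, asserts that $\mathcal R$ is the capacity region whenever

$$I(X_S;Y_1|X_{\bar S})\le I(X_S;Y_2|X_{\bar S}X_3),\qquad S=\{1\},\{2\},\{1,2\}, \tag{20}$$

holds for all product input distributions. This assertion is false as stated. The reason is interference alignment, which was exploited for a related network in [3].

**Example 1.** Take binary inputs and let

$$Y_1=(J,X_J),\qquad Y_2=X_1\oplus X_2\oplus X_3,$$

where $J$ is uniform on $\{1,2\}$ and drawn independently at each channel use. For independent inputs, the conditions (20) read

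$$\tfrac12H(X_j)\le H(X_j),\qquad \tfrac12\big(H(X_1)+H(X_2)\big)\le H(X_1\oplus X_2).$$

They hold because $H(X_1\oplus X_2)\ge H(X_j)$ for both $j$. Every point of $\mathcal R$ has $R_1+R_2+R_3\le H(Y_2)\le1$.

Receiver 1 sees each of $X_1,X_2$ through a binary erasure channel with erasure probability $1/2$. For every $r<1/2$ there are binary linear codes with rate tending to $r$ and vanishing error probability on that channel [11]. Let transmitters 1 and 2 use the same such code, and let transmitter 3 use one representative of each of its cosets. Then $Y_2^n$ lies in the coset of $X_3^n$, so receiver 2 makes no error. Thus $(r,r,1-r)$ is achievable, and its sum exceeds $1$ for $r>0$.

The step that fails is the $n$-letter form of (20) for $S=\{1,2\}$, stated in [1, Lemma 1] with most of its proof omitted. It becomes valid if $X_1$ and $X_2$ are allowed to be dependent in the hypothesis, as in Farsani [12, Lemma 3]. This gives the following correction, for which we claim no novelty.

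**Theorem 2.** *If $I(X_1X_2;Y_1)\le I(X_1X_2;Y_2|X_3)$ for all $p(x_1x_2)p(x_3)$, then the capacity region is $\mathcal R$, and $|\mathcal Q|\le8$ suffices.*

Appendix C contains the proof.

## V. Conclusion

We have proved the general inner bound of [1] with explicit cloud rates. Allowing unused cloud centers lets the sum constraint at receiver 2 hold with equality, after which the bounds (7), (8) and (10)–(13) appear as the off-diagonal entries of one table. We have also shown that the strong interference formula of [1] can fail when its hypothesis is imposed only on product distributions.

## Appendix

### A. Proof of Lemma 1

We use superposition coding with nonunique decoding [5], [6] and Shannon's threshold test [10].

*Codebook.* Fix $\delta>0$, and let $M_i=\lceil2^{n(R_i-\delta)}\rceil$ and $L_j=\lceil2^{nT_j}\rceil$. For $j=1,2$, give message $m\in\{0,\dots,M_j-1\}$ the label $m\bmod L_j$. For any fixed message of user $j$ there are at most

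- $M_j-1\le2^{n(R_j-\delta)}$ other messages,
- $(M_j-1)/L_j\le2^{n(R_j-T_j-\delta)}$ other messages with the same label,
- $L_j-1\le2^{nT_j}$ other labels.

These bounds hold for every real $T_j$.

Draw $Q^n$ i.i.d. from $p(q)$. For each label $l$, draw a center $U_j^n(l)$ through $p(u_j|q)$. For each message $m$, draw $X_j^n(m)$ from its center through $p(x_j|u_jq)$. Draw $M_3$ words $X_3^n(m)$ through $p(x_3|q)$. All draws are memoryless and use independent randomness.

*Decoding.* At receiver 1, put $V=(Q,U_1,X_1,U_2,X_2)$ and $Y=Y_1$; a candidate is a pair of messages. At receiver 2, put $V=(Q,U_1,U_2,X_3)$ and $Y=Y_2$; a candidate is a pair of labels together with a message of user 3. Each candidate determines a sequence $v^n$. It is accepted if, for every subtuple $K$ of $V$,

$$p(y^n|v^n)\ge2^{n(I(V;Y|K)-\delta/2)}\,p(y^n|k^n),$$

where the probabilities are products of the single-letter conditional laws. Each receiver outputs the intended messages of any accepted candidate.

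*Error probability.* Fix the transmitted messages and average over the codebook. For the true candidate, $(V^n,Y^n)$ is i.i.d., so it is accepted with probability tending to one by the law of large numbers.

Suppose another candidate shares exactly the components $K$ with the true one, its remaining components coming from different draws. Its sequence and the output have joint law $p(v^n)p(y^n|k^n)$. It is therefore accepted with probability at most

$$\sum_{v^n,y^n}p(v^n)p(y^n|v^n)\,2^{-n(I(V;Y|K)-\delta/2)}=2^{-n(I(V;Y|K)-\delta/2)}. \tag{21}$$

We group the candidates that would cause an error according to $K$. By the counts above, each class below has at most $2^{n(\rho-\delta)}$ members.

| Receiver | Shared components $K$ | $\rho$ | Reason for $\rho\le I(V;Y\mid K)$ |
|:-:|:-:|:-:|:-:|
| 1 | $QU_kX_k$ | $R_j$ | (3), (4) |
| 1 | $QU_jU_kX_k$ | $R_j-T_j$ | (14) |
| 1 | $Q$ | $R_1+R_2$ | (6) |
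| 1 | $QU_j$ | $R_1+R_2-T_j$ | (15) |
| 1 | $QU_1U_2$ | $R_1+R_2-T_1-T_2$ | (16) |
| 2 | $QU_1U_2$ | $R_3$ | (5) |
| 2 | $QU_j$ | $T_k+R_3$ | (17) |
| 2 | $Q$ | $T_1+T_2+R_3$ | (18) |

Counting both choices of $(j,k)$, there are twelve classes. By (21), each contributes at most $2^{-n\delta/2}$. The average error probability thus tends to zero, and some codebook does at least as well as the average. ∎

### B. Proof of the Cardinality Bounds

We use Carathéodory's theorem in the following form: a nonnegative combination of vectors in $\mathbb R^d$ is a nonnegative combination of at most $d$ of them.

Condition on $Q=q$ and vary the weights $p(u_1|q)$, keeping the other factors of (1) fixed. Write $h=H(Y_2|U_1U_2X_3)$. The right sides of (3), (4) and (6) depend on the weights only through $p(x_1|q)$. Each of the other right sides is a function of $p(x_1|q)$ plus one of

$$H(Y_2|U_1U_2)-h,\quad H(Y_2|U_1)-h,\quad H(Y_1|U_1X_2)-h,\quad H(Y_1|U_1U_2)-h,\quad H(Y_1|U_1)-h.$$

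These occur, in order, in (5); in (8) and (11); in (7) and (13); in (9); and in (10) and (12).

The five quantities and the $|\mathcal X_1|$ probabilities $p(x_1|q)$ are linear in the weights. They can therefore be preserved with at most $|\mathcal X_1|+5$ nonzero weights, and the new weights sum to one because $p(x_1|q)$ is preserved. Do this for every $q$ and relabel the surviving values of $U_1$ into one alphabet. Relabeling is harmless because every term is conditioned on $Q$. Then treat $U_2$ in the same way.

Finally, the eleven right sides and the total mass are linear in $p(q)$, so twelve values of $Q$ suffice. None of these steps changes a right side of (3)–(13). ∎

### C. Proof of Theorem 2

Achievability is Lemma 1 with $U_j=X_j$ and $T_j=R_j$. As in Appendix B, the seven bounds defining $\mathcal R$ can be preserved with $|\mathcal Q|\le8$. In particular, $\mathcal R$ is closed.

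For the converse we use the tensorization argument for more capable channels [13], [12]. Fix $x_3^n$ and let $Z^n=(X_1^n,X_2^n)$ have any distribution. Put $G_i=(Y_2^{i-1},Y_{1,i+1}^n)$. Telescoping and memorylessness give

$$\begin{aligned}
I(Z^n;Y_2^n)-I(Z^n;Y_1^n)&=\sum_i\big[I(Z^n;G_iY_{2i})-I(Z^n;G_iY_{1i})\big]\\
&=\sum_i\big[I(Z_i;Y_{2i}|G_i)-I(Z_i;Y_{1i}|G_i)\big]\ge0,
\end{aligned}$$

by the hypothesis applied for each value of $G_i$.

Now take a code and apply this inequality for each value of $(X_{\bar S}^n,X_3^n)$. Together with Fano's inequality and the independence of the inputs, it yields

$$\begin{aligned}
n\Big(R_3+\sum_{j\in S}R_j-\epsilon\Big)&\le I(X_3^n;Y_2^n|X_{\bar S}^n)+I(X_S^n;Y_1^n|X_{\bar S}^n)\\
&\le I(X_S^nX_3^n;Y_2^n|X_{\bar S}^n)\le\sum_iI(X_{S,i}X_{3i};Y_{2i}|X_{\bar S,i}),
\end{aligned}$$

where $\epsilon\to0$ as $\delta\to0$ and $n\to\infty$. With $Q$ a uniform time index, this is (19) up to $\epsilon$. The usual MAC converse [6] gives (3), (4) and (6) up to $\epsilon$ for the same $Q$. Since $\mathcal R$ is closed, the theorem follows. ∎

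## References

[1] F. Zhu, X. Shang, B. Chen, and H. V. Poor, "On the capacity of multiple-access-Z-interference channels," arXiv:1011.1225v2.

[2] A. Chaaban and A. Sezgin, "On the capacity of the 2-user Gaussian MAC interfering with a P2P link," arXiv:1010.6255.

[3] J. Bühler and G. Wunder, "The deterministic sum capacity of a multiple access channel interfering with a point to point link," arXiv:1105.2283.

[4] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, pp. 49–60, 1981.

[5] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, pp. 3188–3195, 2008.

[6] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[7] Y. Pang and M. K. Varanasi, "A unified theory of multiple-access and interference channels via approximate capacity regions for the MAC-IC-MAC," arXiv:1604.02234.

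[8] M. Zheng, C. Ling, W. Chen, and M. Tao, "Polar coding strategies for the interference channel with partially-joint decoding," arXiv:1608.08742.

[9] J. Muramatsu, "On the achievability of interference channel coding," arXiv:2201.10756.

[10] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, vol. 1, pp. 6–25, 1957.

[11] P. Elias, "Coding for two noisy channels," in *Information Theory, Third London Symposium*, 1955.

[12] R. K. Farsani, "Fundamental limits of communications in interference networks, Part III: Information flow in strong interference regime," arXiv:1207.3035.

[13] J. Körner and K. Marton, "Comparison of two noisy channels," in *Topics in Information Theory*. North-Holland, 1977, pp. 411–423.
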